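\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\begin{document}
\title{Equidistributed permutations of minimal complexity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{infinite permutation} records the relative order of the terms of a
real sequence, and its complexity $p(n)$ is the number of order patterns formed
by $n$ consecutive terms. Avgustinovich, Frid and Puzynina proved that
$p(n)\geq n$ when the sequence is equidistributed, and that equality holds for
all $n$ exactly for the Sturmian permutations, which come from irrational
rotations. We give a short self-contained proof of this theorem. It uses
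neither Sturmian words nor continued fractions: a counting argument shows that
all patterns of a given length agree when read cyclically, and equidistribution
then gives the rotation directly.
\end{abstract}

\section{Introduction}

A sequence of distinct real numbers orders its indices, and this order is
called an infinite permutation. Fon-Der-Flaass and Frid \cite{ff} began the
study of these objects as relatives of infinite words. The analogy breaks down
for minimal complexity. An aperiodic word has at least $n+1$ factors of length
$n$, and the words attaining this bound code irrational rotations \cite{mh},
whereas the complexity of an aperiodic permutation may grow as slowly as one
wishes \cite{ff}.

Avgustinovich, Frid and Puzynina \cite{afp} restored the analogy for
\emph{equidistributed} permutations, extending their earlier result \cite{dlt}
for a narrower class. They showed that the least possible complexity is $n$,
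and that it is attained only by the Sturmian permutations, whose complexity had
been found by Makarov \cite{mak}. Their proof is the only one we know. It passes
to the binary word of ascents and descents, shows that this word is Sturmian,
and applies the classification of Sturmian words. It then excludes every
deviation from the corresponding rotation by a case analysis based on continued
fractions, standard words and conjugates of Christoffel words.

Here we prove the same theorem with no theory of words. We slide a window of
length $n$ along the sequence and observe that each of its $n$ order statistics
must move both up and down. This observation gives the lower bound. In the
extremal case it also forces all windows of a given length to have the same
cyclic order, and this property characterises rotations. The only outside fact
we use is that irrational rotations are equidistributed.

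Several ingredients have earlier sources. Lemma~\ref{l:move} is a variant of the
fact that an equidistributed permutation has no monotone subpermutation with
bounded gaps \cite[Proposition 3.1]{afp}. The use of a locally maximal element
for the lower bound also comes from \cite{afp}, as does the idea that at a
shortest exceptional length only the two ends of a window can be misplaced.
Counting the patterns of a rotation by cutting the circle is done in
\cite{afks}, and cyclic shifts of such patterns are studied in \cite{sos,nt}.
The second half of Proposition~\ref{p:rot} adapts the classical way of
semiconjugating a circle homeomorphism to a rotation by means of an invariant
measure. What we add is the count of order statistics in Lemma~\ref{l:cycle},
which lets this route replace the theory of Sturmian words.

Section~\ref{s:def} fixes the terminology. Section~\ref{s:stat} treats order
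statistics and the lower bound, and Section~\ref{s:sturm} describes Sturmian
permutations by their cyclic orders. Section~\ref{s:main} contains the counting
argument and completes the proof of the main result, Theorem~\ref{t:main}.

\section{Basic definitions}\label{s:def}

Let $a=(a[i])_{i\geq 0}$ be a sequence of pairwise distinct reals. The
\emph{infinite permutation} $\alpha$ with \emph{representative} $a$ is the
linear order on the indices in which $i$ precedes $j$ when $a[i]<a[j]$.

A \emph{window} of length $n$ is a block $a[i..i+n-1]=(a[i],\ldots,a[i+n-1])$.
In it, the term $a[i+k]$ has \emph{position} $k$.

\begin{definition}
The \emph{pattern} of a window is the word listing its positions in increasing
order of their terms. The \emph{cycle} of the window is its pattern read
cyclically, so that the first letter follows the last one.
\end{definition}

Thus a pattern begins with the position of the minimum and ends with the
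position of the maximum. A cycle of length $n$ can be cut in $n$ places, so at
most $n$ patterns share it. The patterns of the windows encode the factors of
$\alpha$, and the \emph{complexity} $p_\alpha(n)$ is the number of different
patterns of windows of length $n$.

\begin{example}
The windows $(0.5,\,0.9,\,0.3,\,0.7)$ and $(0.9,\,0.3,\,0.7,\,0.1)$ have the
patterns $2031$ and $3120$. Both have the cycle $(0312)$.
\end{example}

\begin{definition}
A sequence $a$ in $[0,1]$ is \emph{equidistributed} if for every interval
$J\subseteq[0,1]$ the set $\{i : a[i]\in J\}$ has natural density equal to the
length $|J|$. A permutation is \emph{equidistributed} if one of its
representatives is.
\end{definition}

From now on, $\alpha$ is an equidistributed permutation and $a$ is an
equidistributed representative of it.

\section{Order statistics of equidistributed permutations}\label{s:stat}

Fix a length $n$, and let $m_1(i)<\cdots<m_n(i)$ be the terms of the window
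$a[i..i+n-1]$ in increasing order.

\begin{lemma}\label{l:move}
Each of the sequences $m_1,\ldots,m_n$ increases at infinitely many steps and
decreases at infinitely many steps.
\end{lemma}

\begin{proof}
Otherwise some $m_r$ is ultimately monotone, and so has a limit $t$. Then all
but finitely many windows of length $n$ contain a term within $1/(4n)$ of $t$.
The indices of such terms have density at least $1/n$, while equidistribution
allows at most $1/(2n)$.
\end{proof}

\begin{prop}\label{p:ends}
Each letter $0,\ldots,n-1$ ends some pattern of length $n$ and begins some
pattern of length $n$. Hence $p_\alpha(n)\geq n$, and if $p_\alpha(n)=n$, then
no two patterns of length $n$ begin with the same letter.
\end{prop}

\begin{proof}
By Lemma~\ref{l:move}, some increase of the maximum $m_n$ is followed later by
a decrease. So there are $i\leq j$ with
\[
m_n(i-1)<m_n(i)=\cdots=m_n(j)>m_n(j+1).
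\]
The middle value is too large to belong to the windows starting at $i-1$ and at
$j+1$. It is therefore equal both to $a[i+n-1]$ and to $a[j]$, which gives
$j=i+n-1$. So $a[j]$ is the maximum of each of the $n$ windows containing it,
and it takes every position once. The same argument applies to the
minimum $m_1$.
\end{proof}

\section{Sturmian permutations and their cycles}\label{s:sturm}

\begin{definition}
A permutation is \emph{Sturmian} if it has a representative $b$ in $[0,1]$ with
$b[i]\equiv\rho+i\sigma \pmod 1$ for all $i$, where $\rho$ is real and $\sigma$
is irrational.
\end{definition}

At most one of the numbers $\rho+i\sigma$ is an integer, and the corresponding
term may be $0$ or $1$. These two choices are the lower and the upper fractional
part versions considered in \cite{afp}. For irrational $\sigma$ the fractional
parts of $\rho+i\sigma$ are equidistributed \cite{weyl}, so every Sturmian
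permutation is equidistributed.

\begin{prop}\label{p:rot}
An equidistributed permutation is Sturmian if and only if any two of its
windows of equal length have the same cycle.
\end{prop}

\begin{proof}
Let $b[i]\equiv\rho+i\sigma \pmod 1$ with $\sigma$ irrational. The terms of a
window of $b$ are distinct points of the circle $\mathbb R/\mathbb Z$, and its
cycle is the order in which they lie around the circle. Rotation by $\sigma$
preserves this order and carries each window to the next one.

Conversely, suppose that windows of $a$ of equal length have the same cycle.
Let $I_i$ be the arc from $a[i]$ to $a[i+1]$, that is,
\[
I_i=\begin{cases}
(a[i],a[i+1]) & \text{if } a[i]<a[i+1],\\
(a[i],1]\cup[0,a[i+1]) & \text{otherwise.}
\end{cases}
\]
In both cases $|I_i|\equiv a[i+1]-a[i] \pmod 1$. For $k\geq 2$, we have
$a[i+k]\in I_i$ exactly when $k$ comes before $1$ in the cycle of $a[i..i+k]$,
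read from the letter $0$. This condition does not depend on $i$. So the sets
$\{j : a[j]\in I_i\}$ agree up to translations and finitely many elements, and
all have the same density $\sigma$. By equidistribution, $|I_i|=\sigma$ for all
$i$, whence $a[i]\equiv a[0]+i\sigma \pmod 1$. Finally, $\sigma$ is irrational
because $a$ takes infinitely many values.
\end{proof}

\begin{cor}\label{c:sturm}
A Sturmian permutation has complexity $n$ for every $n$.
\end{cor}

\begin{proof}
Its patterns of length $n$ share one cycle, so there are at most $n$ of them.
By Proposition~\ref{p:ends} there are at least $n$.
\end{proof}

\section{Equidistributed permutations of minimal complexity}\label{s:main}

We can now turn to the theorem of Avgustinovich, Frid and Puzynina
\cite[Theorem 5.1]{afp}.

\begin{theo}\label{t:main}
Every equidistributed permutation $\alpha$ satisfies $p_\alpha(n)\geq n$ for
all $n\geq 1$. The equidistributed permutations with $p_\alpha(n)=n$ for all
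$n\geq 1$ are precisely the Sturmian ones.
\end{theo}

The inequality is in Proposition~\ref{p:ends}, and Sturmian permutations attain
it by Corollary~\ref{c:sturm}. In view of Proposition~\ref{p:rot}, only the
following statement is left to prove.

\begin{lemma}\label{l:cycle}
If $\alpha$ is equidistributed and $p_\alpha(n)=n$ for all $n$, then any two
windows of equal length have the same cycle.
\end{lemma}

\begin{proof}
For lengths $1$ and $2$ only one cycle exists. Assume the claim for some length
$n\geq 2$, and consider the windows $a[i..i+n]$ of length $n+1$.

By the induction hypothesis, deleting the letter $n$ from the cycle of such a
window gives a result independent of $i$, and so does deleting the letter $0$.
Hence all these cycles arise from one cyclic arrangement of $1,\ldots,n-1$ by
inserting $0$ into a fixed gap and $n$ into a fixed gap. If the two gaps differ,
the cycle is determined and we are done. Otherwise the only possible cycles are
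\[
(u\,0\,n\,w) \qquad\text{and}\qquad (u\,n\,0\,w),
\]
where $u$ is a fixed letter and $w$ is a fixed, possibly empty, word. We must
show that only one of them occurs.

Let $m_1,\ldots,m_n$ be the order statistics of the windows of length $n$.
Passing from $i$ to $i+1$ replaces the term $a[i]$ by $a[i+n]$, and the effect
on the order statistics is determined by the pattern of $a[i..i+n]$:
\begin{center}
\begin{tabular}{c|c|c|l}
type & cycle & pattern & effect\\ \hline
A & $(u\,0\,n\,w)$ & $\cdots 0\,n\cdots$ & one $m_r$ increases, the others stay\\
B & $(u\,0\,n\,w)$ & $n\,w\,u\,0$ & every $m_r$ decreases\\ \hline
A$'$ & $(u\,n\,0\,w)$ & $\cdots n\,0\cdots$ & one $m_r$ decreases, the others stay\\
B$'$ & $(u\,n\,0\,w)$ & $0\,w\,u\,n$ & every $m_r$ increases
\end{tabular}
\end{center}
Indeed, in types A and A$'$ no term of the window lies between $a[i]$ and
$a[i+n]$ in value, so the new term takes over the rank of the old one. In type B
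the maximum is replaced by a new minimum, and in type B$'$ the minimum by a new
maximum.

By Proposition~\ref{p:ends}, some pattern of length $n+1$ ends with $u$. It is
either $0\,n\,w\,u$ or $n\,0\,w\,u$.

Suppose it is $0\,n\,w\,u$. By the same proposition, no other pattern of this
length begins with $0$, so type B$'$ does not occur. By Lemma~\ref{l:move}, each
of $m_1,\ldots,m_n$ must increase at some step, and this now requires $n$
different patterns of type A. Since $p_\alpha(n+1)=n+1$, just one pattern
remains. By Lemma~\ref{l:move} again, it must decrease all of $m_1,\ldots,m_n$,
and as $n\geq 2$, it is of type B. So every window has the cycle
$(u\,0\,n\,w)$.

If the pattern ending with $u$ is $n\,0\,w\,u$, then type B does not occur. The
same count, with increases and decreases exchanged, gives $n$ patterns of type
A$'$ and one of type B$'$. So every window has the cycle $(u\,n\,0\,w)$.
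\end{proof}

With this lemma, Theorem~\ref{t:main} is proved.

\begin{example}
Take a Sturmian permutation with $1/3<\sigma<2/5$, and let $n=5$. The windows of
length $6$ have the cycle $(250314)$, so $u=2$ and $w=314$. The patterns
\[
503142,\quad 250314,\quad 425031,\quad 142503,\quad 314250
\]
are of type A$'$ and decrease $m_1,\ldots,m_5$ respectively. The sixth pattern,
$031425$, is of type B$'$ and increases all five at once.
\end{example}

\begin{thebibliography}{9}

\bibitem{afks}
S. V. Avgustinovich, A. Frid, T. Kamae, P. Salimov. {\it Infinite permutations
of lowest maximal pattern complexity}. Theoret. Comput. Sci. 412 (2011),
2911--2921.

\bibitem{dlt}
S. V. Avgustinovich, A. Frid, S. Puzynina. {\it Ergodic infinite permutations of
minimal complexity}. Proc. DLT 2015, LNCS 9168 (2015), 71--84.

\bibitem{afp}
S. V. Avgustinovich, A. E. Frid, S. Puzynina. {\it Minimal complexity of
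equidistributed infinite permutations}. European J. Combin. 65 (2017), 24--36.
Statement numbers refer to arXiv:1503.06188.

\bibitem{sos}
S. Bockting-Conrad, Y. Kashina, T. K. Petersen, B. E. Tenner. {\it S\'os
permutations}. arXiv:2007.01132 (2020).

\bibitem{ff}
D. G. Fon-Der-Flaass, A. E. Frid. {\it On periodicity and low complexity of
infinite permutations}. European J. Combin. 28 (2007), 2106--2114.

\bibitem{mak}
M. A. Makarov. {\it On the permutations generated by Sturmian words}. Sib. Math.
J. 50 (2009), 674--680.

\bibitem{mh}
M. Morse, G. A. Hedlund. {\it Symbolic dynamics II. Sturmian trajectories}.
Amer. J. Math. 62 (1940), 1--42.

\bibitem{nt}
M. Nagata, Y. Takei. {\it A congruential recurrence characterizes the inverses
of S\'os permutations}. arXiv:2404.13524 (2024).

\bibitem{weyl}
H. Weyl. {\it \"Uber die Gleichverteilung von Zahlen mod.\ Eins}. Math. Ann. 77
(1916), 313--352.

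\end{thebibliography}
\end{document}
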